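\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Bi}{\mathcal{B}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\spb}{\mathrel{\underline{\leftrightarrow}_{sp}}}

\begin{document}
\title{Compositionality of Structure Preserving Bisimilarity,
by Putting a Price on Initial Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Compositionality of Structure Preserving Bisimilarity}
\institute{}
\maketitle

\begin{abstract}
In 2015 Rob van Glabbeek introduced structure preserving bisimilarity on
Petri nets, and proved it a congruence for the operators of CCSP. Most of
his proof is a case analysis for the choice operator.

This paper gives a proof without that analysis. I describe a choice as a
disjoint union in which initial tokens have to be bought from a common
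budget. Any such pricing preserves bisimilarity, because a token with a
nonempty price cannot be bought twice. The proof applies to arbitrary
place/transition nets. I also give a direct proof of van Glabbeek's result
that the equivalence respects inevitability.
\end{abstract}

\section{Introduction}

Olderog \cite{Old91} gave the process algebra CCSP an operational semantics
in terms of Petri nets, and compared it with the denotational reading of the
CCSP operators as constructions on nets \cite{GM84,GV87}. Van Glabbeek
\cite{vG15} showed that the two agree up to \emph{structure preserving
bisimilarity}, $\spb$, a branching time equivalence in which related markings
are matched token by token. For nets modulo $\spb$ to form a model of CCSP,
the operators have to respect this equivalence. That they do is the
congruence theorem of that paper \cite[Theorem~2]{vG15}, which I reprove here.

\subsection{The difficulty with choice}

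The choice between nets with initial markings $M$ and $M'$ starts from fresh
places $M\times M'$. A transition that used initial tokens of one argument
now consumes whole rows of this grid, or whole columns for the other argument.

The proof in \cite{vG15} follows this geometry. It introduces a product of
token matchings, and builds a bisimulation out of three families of
matchings: one for the initial state and one for each outcome of the choice.
It then separates moves that touch the grid from moves that do not, excludes
moves of the discarded argument by contradiction, and cancels factors from
products to recover a move of the surviving argument.

\subsection{Pricing}

Two observations remove this work. First, the initial matching is a
bijection, so after renaming places it is the identity. The two sums to be
compared then have \emph{the same} grid, and each grid token can be matched
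with itself.

Second, the shape of the grid is irrelevant. Regard it as a budget, and the
row or column of an initial place as the price of its token. A choice is then
a disjoint union whose initial tokens are withheld until they are paid for.
The only fact needed is that no token can be paid for twice, and this holds
for any assignment of nonempty prices. The resulting argument
(Lemma~\ref{lem:price}) has a single case. It never asks which side has been
chosen, or even whether the sides exclude each other.

Disjoint union, parallel composition and renaming are covered together by one
product construction, and prefixing is checked directly. The proof uses
neither reachability, nor bounded parallelism, nor the transitivity of $\spb$.

\subsection{Related work}

The bisimulations I use for prefixing and for products are essentially those
of \cite{vG15}. Products with an idling symbol go back to Winskel's
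synchronisation algebras \cite{Wi84}. Pricing generalises the root unwinding
of \cite{GV87}, where each initial place gets a private copy. Khomenko, Koutny
and Yakovlev \cite{KKY22} replace the Cartesian product of places by edge
clique covers, in order to obtain smaller nets; so the idea that overlapping
sets of places can stand in for the grid is not mine. My contribution is to
prove congruence for all such overlaps at once, which turns out to be easier
than for the grid itself.

Gorrieri \cite{Go23a,Go23b} proves congruence results for the process algebra
FNM. Its choice operator takes only sequential arguments, with at most one
initial token, so the difficulty above does not arise there. I know of no
earlier proof for the general choice operator other than that of \cite{vG15}.

\section{Petri nets and the operators of CCSP}

A \emph{multiset} over $S$ is a function $S\to\mathbb N$, possibly with
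infinite support. The order $\leq$, the sum $+$ and the difference $-$ are
taken pointwise. Multisets with values in $\{0,1\}$ are identified with sets.

A \emph{net} $N$ consists of a set $S$ of places, a set of transitions, a
multiset $M$ over $S$ (the \emph{initial marking}), and a \emph{type}
$A\subseteq\Act$, where $\Act$ is a fixed set of actions. Each transition $t$
has a label in $A$, and a \emph{preset} $\pre t$ and \emph{postset} $\post t$,
which are multisets over $S$. It can fire in any marking $X\geq\pre t$,
yielding $X-\pre t+\post t$.

I say that $N$ has the \emph{arrow} $m\ar a m'$ if it has a transition with
preset exactly $m$, label $a$ and postset exactly $m'$. Bisimilarity depends
on transitions only through their arrows, so I state the operators of
\cite[Definition~3]{vG15} in those terms. They are defined up to isomorphism.

\begin{definition}\label{df:ops}\rm
Let $N$ and $N'$ be nets with disjoint sets of places $S,S'$, initial
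markings $M,M'$ and types $A,A'$.
\begin{itemize}
\item For $a\in\Act$, the \emph{prefixed} net $aN$ adds to $N$ a fresh place
  $s_0$ and the arrow $\{s_0\}\ar a M$. It has initial marking $\{s_0\}$ and
  type $A\cup\{a\}$.
\item For $R\subseteq\Act\times\Act$, the \emph{renamed} net $R(N)$ has the
  places and initial marking of $N$, and an arrow $m\ar b m'$ whenever $N$ has
  $m\ar a m'$ with $(a,b)\in R$. Its type is the image of $A$ under $R$.
\item The \emph{parallel composition} $N\|N'$ has places $S\cup S'$, initial
  marking $M+M'$ and type $A\cup A'$. It keeps the arrows of $N$ and $N'$ with
  labels outside $A\cap A'$. For $a\in A\cap A'$ it has $m+n\ar a m'+n'$
  whenever $N$ has $m\ar a m'$ and $N'$ has $n\ar a n'$.
\item If $M$ and $M'$ are nonempty sets, the \emph{choice} $N+N'$ has the
  places $S\cup S'$ and fresh places $M\times M'$, initial marking
  $M\times M'$ and type $A\cup A'$. Its arrows are
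  \[\begin{array}{ll}
  m+(K\times M')\ar a m' &\quad\text{for $K\subseteq M$ and $m+K\ar a m'$ in $N$,}\\
  m+(M\times K)\ar a m'  &\quad\text{for $K\subseteq M'$ and $m+K\ar a m'$ in $N'$.}
  \end{array}\]
  The case $K=\emptyset$ supplies the original arrows of $N$ and $N'$.
\end{itemize}
\end{definition}

\section{Structure preserving bisimulation equivalence}

A \emph{linking} between nets $N_1$ and $N_2$, with places $S_1$ and $S_2$, is
a multiset $l$ over $S_1\times S_2$ whose projections
\[\textstyle\pi_1(l)(s)=\sum_{r\in S_2}l(s,r)\qquad\text{and}\qquad
  \pi_2(l)(r)=\sum_{s\in S_1}l(s,r)\]
take finite values. For a set $X$ of places common to both nets, let $\id(X)$
be the linking $\{(s,s)\mid s\in X\}$.

\begin{definition}[\cite{vG15}]\rm
Let $\Bi$ be a set of linkings and $\{i,j\}=\{1,2\}$. A \emph{challenge} at
$l\in\Bi$ is a linking $c\leq l$ together with an arrow $\pi_i(c)\ar a m$ of
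$N_i$. An \emph{answer} to it is a linking $d$ such that
\[\pi_i(d)=m,\qquad \pi_j(c)\ar a\pi_j(d)\text{ in }N_j,\qquad l-c+d\in\Bi.\]
$\Bi$ is an \emph{sp-bisimulation} if every challenge has an answer. A
\emph{root} of $\Bi$ is a linking in $\Bi$ that projects to the two initial
markings. One writes $N_1\spb N_2$ if the nets have the same type and there is
an sp-bisimulation between them that has a root.
\end{definition}

\section{Compositionality}

\begin{theorem}\label{thm:congruence}\rm
Let $N_1\spb N_2$ and $N_1'\spb N_2'$. Then, for all $a\in\Act$ and
$R\subseteq\Act\times\Act$,
\[aN_1\spb aN_2,\qquad R(N_1)\spb R(N_2),\qquad N_1\|N_1'\spb N_2\|N_2'.\]
If the four initial markings are nonempty sets, then also
$N_1+N_1'\spb N_2+N_2'$.
\end{theorem}

The type of each composite net is determined by the types of its arguments.
So only the bisimulations have to be found, and the two auxiliary
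constructions below may be given type $\Act$. As everything is symmetric in
the indices $1$ and $2$, I treat challenges with $i=1$ only.

\subsection{Products}

Let $*\notin\Act$, and give every net the \emph{idle arrow}
$\emptyset\ar *\emptyset$. This does not affect sp-bisimulations: an idle
challenge has $c=\emptyset$ and is answered by $d=\emptyset$.

Let $N$ and $N'$ be as in Definition~\ref{df:ops}, and let $V$ be a set of
triples $(a,a',b)$ with $a,a'\in\Act\cup\{*\}$ and $b\in\Act$. The
\emph{product} $N\times_V N'$ has places $S\cup S'$, initial marking $M+M'$,
and an arrow $m+n\ar b m'+n'$ whenever $N$ has $m\ar a m'$, $N'$ has
$n\ar{a'}n'$, and $(a,a',b)\in V$. Three instances are needed:
\begin{itemize}
\item the disjoint union $N\uplus N'$, where $V$ consists of all $(a,*,a)$ and
  $(*,a,a)$;
\item $N\|N'$, where $V$ consists of $(a,a,a)$ for $a\in A\cap A'$, and of
  $(a,*,a)$ and $(*,a,a)$ for the other actions $a$;
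\item $R(N)$, where $V=\{(a,*,b)\mid(a,b)\in R\}$ and $N'$ is the empty net.
\end{itemize}

\begin{lemma}\label{lem:product}\rm
Let $\Bi$ be an sp-bisimulation between $N_1$ and $N_2$ with root $k$, and
$\Bi'$ one between $N_1'$ and $N_2'$ with root $k'$. Then
$\{l+l'\mid l\in\Bi,\ l'\in\Bi'\}$ is an sp-bisimulation between
$N_1\times_V N_1'$ and $N_2\times_V N_2'$ with root $k+k'$.
\end{lemma}

\begin{proof}
Since $N_1$ and $N_1'$ have no common places, a challenge at $l+l'$ with label
$b$ is the sum of a challenge $c$ at $l$ and a challenge $c'$ at $l'$, with
labels $a,a'$ such that $(a,a',b)\in V$. Let $d$ and $d'$ answer these. Then
$N_2\times_V N_2'$ has the arrow $\pi_2(c+c')\ar b\pi_2(d+d')$, and the
resulting linking is $(l-c+d)+(l'-c'+d')$. So $d+d'$ is an answer. \qed
\end{proof}

\subsection{Prices}

\begin{definition}\rm
Let $N$ be a net whose initial marking $M$ is a set. A \emph{price list}
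$\gamma$ consists of a set $G$ of fresh places and a nonempty set
$\gamma(s)\subseteq G$ for each $s\in M$. For $K\subseteq M$ put
$\gamma(K):=\bigcup_{s\in K}\gamma(s)$. The net $\gamma N$ has the places of
$N$ together with $G$, initial marking $G$, and the arrows
\[m+\gamma(K)\ar a m'\qquad\text{for $K\subseteq M$ and $m+K\ar a m'$ in $N$.}\]
\end{definition}

\noindent
Choice is an instance. Take $G:=M\times M'$, with $\gamma(s):=\{s\}\times M'$
for $s\in M$ and $\gamma(s):=M\times\{s\}$ for $s\in M'$. These prices are
nonempty because $M$ and $M'$ are. Each arrow of $N\uplus N'$ stems from one
of the two nets, so its $K$ lies in $M$ or in $M'$, with price $K\times M'$
or $M\times K$, respectively. Hence
\begin{equation}\label{eq:choice}
N+N'=\gamma(N\uplus N').
\end{equation}

\begin{lemma}\label{lem:price}\rm
Let $N_1$ and $N_2$ have the same set $M$ as initial marking, let $\Bi$ be an
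sp-bisimulation between them with root $\id(M)$, and let $\gamma$ be a price
list for both. Then there is an sp-bisimulation between $\gamma N_1$ and
$\gamma N_2$ with root $\id(G)$.
\end{lemma}

\begin{proof}
With $U$ standing for the set of tokens bought so far, let
\[\Bi_\gamma:=\{\,u+\id(G\setminus\gamma(U))\ \mid\ U\subseteq M,\ \
   u+\id(M\setminus U)\in\Bi\,\}.\]
Taking $u$ and $U$ empty gives $\id(G)\in\Bi_\gamma$.

Consider a challenge $c$ at $l=u+\id(G\setminus\gamma(U))$ by an arrow
$m+\gamma(K)\ar a m'$, where $N_1$ has $m+K\ar a m'$. As the places in $G$ are
fresh,
\[c=c_0+\id(\gamma(K)),\quad\text{with}\quad c_0\leq u,\quad\pi_1(c_0)=m,\quad
  \gamma(K)\cap\gamma(U)=\emptyset.\]
Prices are nonempty, so $K\cap U=\emptyset$. Thus $c_0+\id(K)$, with the arrow
$m+K\ar a m'$, is a challenge at $u+\id(M\setminus U)\in\Bi$. Its answer $d$
satisfies
\[\pi_1(d)=m',\quad \pi_2(c_0)+K\ar a\pi_2(d)\text{ in }N_2,\quad
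  (u-c_0+d)+\id(M\setminus(U\cup K))\in\Bi.\]
By the second property, $\gamma N_2$ has the arrow
$\pi_2(c)=\pi_2(c_0)+\gamma(K)\ar a\pi_2(d)$. By the third,
$l-c+d=(u-c_0+d)+\id(G\setminus\gamma(U\cup K))\in\Bi_\gamma$.
So $d$ also answers $c$. \qed
\end{proof}

\begin{example}
Empty prices cannot be allowed. Let $N_1$ have initial marking $\{s\}$ and
arrows $\{s\}\ar a\{r\}$ and $\{r\}+\{r\}\ar b\emptyset$, and let $N_2$ lack
the second arrow. The linkings $\id(\{s\})$ and $\id(\{r\})$ form an
sp-bisimulation. With $\gamma(s)=\emptyset$, however, $\gamma N_1$ can perform
$aab$ and $\gamma N_2$ cannot.
\end{example}

\subsection{Proof of Theorem~\ref{thm:congruence}}

Let $\Bi$ and $\Bi'$, with roots $k$ and $k'$, witness $N_1\spb N_2$ and
$N_1'\spb N_2'$.

\emph{Parallel composition and renaming} are instances of
Lemma~\ref{lem:product}. For the former, equality of types ensures that both
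sides use the same $V$. For the latter, use the sp-bisimulation
$\{\emptyset\}$ on the empty net.

\emph{Choice.} Since the initial markings are sets, $k$ and $k'$ are
bijections between them. Rename the initial places of $N_2$ and $N_2'$ to
their partners under $k$ and $k'$, and give their other places fresh names.
Then $N_1$ and $N_2$ have the same initial marking $M$, with $k=\id(M)$, and
likewise $k'=\id(M')$. Lemma~\ref{lem:product} yields an sp-bisimulation
between $N_1\uplus N_1'$ and $N_2\uplus N_2'$ with root $\id(M\cup M')$. By
(\ref{eq:choice}), the two sums arise from these nets through the same price
list. Now apply Lemma~\ref{lem:price}.

\emph{Prefixing.} Use the same fresh place $s_0$ in both nets, put
$h:=\id(\{s_0\})$, and take $\Bi\cup\{u+h\mid u+k\in\Bi\}$, with root $h$.
Challenges at linkings of $\Bi$ do not involve $s_0$ and are answered as
before. At $u+h$, a challenge by the new arrow has $c=h$ and is answered by
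$k$. Any other challenge has $c\leq u$, and is answered as it is at $u+k$ in
$\Bi$. \qed

\section{Structure preserving bisimilarity respects inevitability}

This section is independent of the previous one. It reproves the other
property of $\spb$ highlighted in \cite{vG15}. There it is obtained from a
second characterisation of $\spb$ and two chains of finite processes. I keep
the depth argument and the single-transition extension step from that paper,
but apply them directly, in one pass.

As in \cite{vG15}, nets are now assumed to have \emph{bounded parallelism}: no
reachable marking enables infinitely many transition occurrences at once.

\begin{definition}[\cite{GR83,vG15}]\rm
A \emph{causal net} is an acyclic net in which each place has at most one
incoming and one outgoing arc (counted with weights), the initial marking is
the set of places without incoming arc, and each transition, or \emph{event},
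has finitely many events as ancestors.

A \emph{process} $(C,\rho)$ of $N$ is a causal net $C$ of the same type, with
a map $\rho$ from its places and events to the places and transitions of $N$.
This map preserves labels and, counting multiplicities, the initial marking
and all pre- and postsets. An \emph{extension} of a process is a process
obtained from it by adding events, with their arcs and postplaces.

For $Y\subseteq\Act$, a process is \emph{$Y$-complete} if every proper
extension adds an event labelled in $Y$. An action is \emph{$Y$-inevitable} in
$N$ if it labels an event in every $Y$-complete process of $N$.
\end{definition}

\begin{theorem}\label{thm:inevitable}\rm
Let $N_1\spb N_2$. For each process $(C,\rho_1)$ of $N_1$ there is a process
$(C,\rho_2)$ of $N_2$ such that, for all $Y$, the one is $Y$-complete iff the
other is. Hence $N_1$ and $N_2$ have the same causal nets, the same complete
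causal nets (the case $Y=\emptyset$), and the same $Y$-inevitable actions.
\end{theorem}

\begin{proof}
The \emph{depth} of an event is the largest number of events on a path ending
in it. By induction there are finitely many events of each depth: after the
finitely many events of smaller depth have fired, they are all enabled at
once, and so are their images in $N_1$. List the events by increasing depth,
as a finite or infinite sequence $e_1,e_2,\dots$ Let $X_0$ be the initial
marking of $C$ and $X_n:=X_{n-1}-\pre{e_n}+\post{e_n}$. The sets
$X_0,\post{e_1},\post{e_2},\dots$ partition the places of $C$.

Let $\Bi$ be an sp-bisimulation with root $k$. For a set $X$ of places, write
$\lambda(X)$ for the multiset of the pairs $(\rho_1(x),\rho_2(x))$ with
$x\in X$. If a linking $d$ satisfies $\pi_1(d)=\rho_1(X)$, then $\rho_2$ can
be defined on $X$ so that $\lambda(X)=d$: for each place $s$, match the
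elements of $X$ above $s$ with the equally many links of $d$ starting in $s$.

Do this for $X_0$ and $k$. Given $\lambda(X_{n-1})\in\Bi$, challenge it with
$\lambda(\pre{e_n})$ and the arrow of $\rho_1(e_n)$. Let $d$ be an answer, and
let $\rho_2(e_n)$ be a transition of $N_2$ providing the answering arrow.
Define $\rho_2$ on $\post{e_n}$ so that $\lambda(\post{e_n})=d$. Then
$\lambda(X_n)\in\Bi$. This constructs a process $(C,\rho_2)$ of $N_2$.

Now $(C,\rho_i)$ fails to be $Y$-complete iff
\begin{quote}
for some $n$, and some $Z\subseteq X_n$ whose places have no outgoing arcs in
$C$, the net $N_i$ has an arrow $\rho_i(Z)\ar a m$ with $a\notin Y$.
\end{quote}
Indeed, given such a $Z$, append an event with preset $Z$ and fresh
postplaces. Conversely, given a proper extension adding no label from $Y$,
pick an added event with no added ancestor. Let $Z$ be its preset, and choose
$n$ so that $e_1,\dots,e_n$ include its ancestor events.

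Since $\lambda(Z)\leq\lambda(X_n)\in\Bi$, such an arrow of either net is a
challenge, and its answer provides such an arrow of the other net. So the
condition holds for $i=1$ iff it holds for $i=2$. The last sentence of the
theorem follows by symmetry. \qed
\end{proof}

\section{Conclusion}

The congruence theorem for structure preserving bisimilarity rests on two
closure properties, under products and under pricing, and on a direct check
for prefixing. Theorem~\ref{thm:congruence} covers all nets admitted in
\cite{vG15}, including infinite and unsafe ones, and also holds without
bounded parallelism. Moreover, Lemma~\ref{lem:price} allows any price list.
It therefore applies unchanged to variants of choice that use fewer places
than the full grid, or that put only some initial tokens in conflict.

\begin{thebibliography}{9}
\bibitem{vG15} R.J. van Glabbeek (2015): \emph{Structure Preserving
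  Bisimilarity, Supporting an Operational Petri Net Semantics of CCSP}. In:
  Correct System Design, LNCS 9360, Springer. arXiv:1509.05842.
\bibitem{GV87} R.J. van Glabbeek \& F.W. Vaandrager (1987): \emph{Petri net
  models for algebraic theories of concurrency}. In: Proc.\ PARLE, LNCS 259,
  Springer, pp.~224--242.
\bibitem{GM84} U. Goltz \& A. Mycroft (1984): \emph{On the relationship of CCS
  and Petri nets}. In: Proc.\ ICALP, LNCS 172, Springer, pp.~196--208.
\bibitem{GR83} U. Goltz \& W. Reisig (1983): \emph{The non-sequential
  behaviour of Petri nets}. Information and Control 57, pp.~125--147.
\bibitem{Go23a} R. Gorrieri (2023): \emph{Compositional Net Semantics up to
  Step Net Bisimilarity}. arXiv:2301.04483.
\bibitem{Go23b} R. Gorrieri (2023): \emph{Compositional Semantics of Finite
  Petri Nets}. arXiv:2308.08983.
\bibitem{KKY22} V. Khomenko, M. Koutny \& A. Yakovlev (2022): \emph{Slimming
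  down Petri Boxes: Compact Petri Net Models of Control Flows}. In: Proc.\
  CONCUR, LIPIcs 243, pp.~8:1--8:16.
\bibitem{Old91} E.-R. Olderog (1991): \emph{Nets, Terms and Formulas}.
  Cambridge University Press.
\bibitem{Wi84} G. Winskel (1984): \emph{Synchronization trees}. Theoretical
  Computer Science 34, pp.~33--82.
\end{thebibliography}
\end{document}
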